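\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\spec}{sp}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\kk}{\mathfrak k}
\newcommand{\s}{\mathfrak s}
\newcommand{\uu}{\mathfrak u}
\newcommand{\LL}{\mathfrak L}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{{\rm e}}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}

\begin{document}

\title{Nonpositive Curvature: a Gelfand--Naimark Theorem\\ for Symmetric Spaces}
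\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that the cone $GL(\HH)^+$ of positive invertible operators is a universal model for the nonpositively curved symmetric spaces modelled on arbitrary Banach spaces. Every simply connected Finsler symmetric space of seminegative curvature is mapped onto a convex subset of $GL(\HH)^+$ by a map that preserves symmetries and geodesics and collapses only the flat directions. The operator norm pulls back to an intrinsic quantity, given by the spectral radius of the Jacobi operator. With no assumption on the curvature, we represent the tangent Lie triple system of any Finsler symmetric space by a self-adjoint and a skew-adjoint block. We also prove that every connected Banach--Lie group with a bi-invariant metric has a norm continuous unitary representation whose kernel is its center, and that the hermitian operators of any Banach space form, modulo the center, a Lie algebra of self-adjoint operators on a Hilbert space.
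\end{abstract}

\section{Introduction}

This paper proves the converse of a familiar construction. The positive invertible elements of an operator algebra form a symmetric space of nonpositive curvature, and so do the convex submanifolds of this cone. We show that, up to flat directions and the choice of an invariant norm, there are no other examples in any dimension. The hypotheses are geometric: a Banach manifold, its symmetries and an invariant Finsler norm. No product, order or inner product is given, and the Hilbert space has to be built from the curvature tensor.

\smallskip

In finite dimension the result is classical: a symmetric space of the noncompact type is a convex submanifold $\exp(\mathfrak m)$ of the positive matrices, where $\mathfrak m$ is a Lie triple system (see Mostow \cite{mostow}). Corach, Porta and Recht \cite{cpr} developed the Finsler geometry of the positive cone of a C$^*$-algebra. Larotonda \cite{lar}, building on de la Harpe \cite{harpe}, described the convex submanifolds of the cone $\Sigma$ of positive unitized Hilbert--Schmidt operators, and showed in his Theorem F that $\Sigma$ contains all the finite dimensional spaces of the noncompact type. Neeb \cite{neeb} isolated the class to which all these cones belong, that of Finsler symmetric spaces of seminegative curvature, and much of their geometry extends to this class \cite{conde}. It is then natural to ask whether the abstract class is larger than the concrete one. The classical proof says nothing here, because it rests on the Killing form and on averaging over a compact isotropy group.

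\smallskip

The representation theorems known to us in infinite dimension all assume additional structure. Duchesne \cite{duch} classified the separable \emph{Riemannian} symmetric spaces whose curvature operator has a fixed sign, using the $L^*$-algebras of Schue \cite{schue}. For spaces that come from a \emph{Jordan structure} there are the Gelfand--Naimark theorems of Alfsen, Shultz and St{\o}rmer \cite{ass} for JB-algebras, and of Friedman and Russo \cite{fr} for the JB$^*$-triples that Kaup \cite{kaup} attached to bounded symmetric domains; see also Chu \cite{chu}.

\subsection{Main results}

A \emph{Finsler symmetric space} is a quotient $M=G/K$, where $G$ is a connected Banach--Lie group with an involution and $K$ is an open subgroup of the fixed group, together with an $\Ad(K)$-invariant norm defining the topology of the tangent space $\p$ at the base point. The space $\p$ is a Lie triple system, and the curvature tensor is $R(x,y)z=-[[x,y],z]$. Each operator $\e^{R(x,y)}$ is an isometry of $\p$. We call \emph{metric} any real Banach Lie triple system with this property. For such a system put
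$$
J_xy=[[y,x],x],\qquad \kappa(x)=r(J_x)^{\frac12},\qquad \p_0=\{x\in\p: R(x,y)=0\mbox{ for all }y\in\p\},
$$
where $r$ is the spectral radius. Thus $J_x$ is the Jacobi operator up to sign, and $\p_0$ is the \emph{flat part}. The function $\kappa$ extends to $TM$ by homogeneity. The space $M$ has \emph{seminegative curvature} if the differentials of its exponential maps are invertible and expansive.

\medskip

{\bf Theorem A: }{\it Let $M$ be a simply connected Finsler symmetric space of seminegative curvature. There are a Hilbert space $\HH$ and an analytic map $\iota:M\to GL(\HH)^+$ with the following properties.
\begin{enumerate}
\item $\iota(s_pq)=\iota(p)\iota(q)^{-1}\iota(p)$, where $s_p$ is the symmetry at $p$. The map $\iota$ sends geodesics to geodesics, and $\iota(M)=\exp(\mathfrak m)$ is convex, with $\mathfrak m$ a Lie triple system of self-adjoint operators.
\item $\|\ln(\iota(p)^{-\frac12}\iota(q)\iota(p)^{-\frac12})\|=2\,\kappa(\Exp_p^{-1}q)$ for all $p,q\in M$.
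\item $\iota(\Exp x)=\iota(\Exp y)$ if and only if $x-y\in\p_0$. In particular $\iota$ is injective if $\p_0=0$.
\item If $\|x\|\le C\sup_{\|y\|\le1}\|R(x,y)\|$ for some $C$ and all $x\in\p$, then $\iota$ is a bi-Lipschitz embedding with closed image, for the Thompson metric that appears in 2.
\end{enumerate}}

This follows from an infinitesimal statement that needs no curvature assumption.

\medskip

{\bf Theorem B: }{\it For any metric Lie triple system $\p$ there are Hilbert spaces $\HH_\pm$ and a bounded morphism of Lie triple systems $\pi=\pi_-\oplus\pi_+:\p\to {\rm B}(\HH_-)\oplus{\rm B}(\HH_+)$ such that each $\pi_-(x)$ is self-adjoint, each $\pi_+(x)$ is skew-adjoint, and
$$
\|\pi(x)\|=\kappa(x),\qquad \ker\pi=\p_0 .
$$
If $\p$ is the tangent space of a space of seminegative curvature, one can take $\HH_+=0$.}

\medskip

In particular $\kappa$ is always a seminorm. The same method settles the case of groups, where it provides a substitute for the Peter--Weyl theorem in the absence of a Haar measure.

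\medskip

{\bf Theorem C: }{\it Let $\uu$ be a real Banach--Lie algebra such that every $\e^{\ad x}$ is an isometry. Then $\uu$ has a representation $\pi$ by skew-adjoint operators on a Hilbert space with $\|\pi(x)\|=\|\ad x\|$. Every connected Banach--Lie group whose topology is given by a bi-invariant metric has a norm continuous unitary representation whose kernel is its center.}

\medskip

Theorem C applies to $\uu=i\,{\rm Her}(E)$, where ${\rm Her}(E)$ is the space of hermitian operators of an arbitrary complex Banach space $E$. It is thus a Lie analogue of the Vidav--Palmer theorem \cite{bd}. In general neither the center nor the flat part can be represented (Remark \ref{center}).

\medskip

The plan of the proof is modelled on \cite{ass,fr}: we look for an atom in the bidual. In Section \ref{limits} we prove a weak compactness lemma, which extends the Lie bracket to a sufficient part of the bidual. In Section \ref{atom} a point of differentiability of a norm produces there an \emph{extremal element}, the Lie analogue of a rank one operator. In Section \ref{rep} we show that the conjugates of this element span a pre-Hilbert space, on which the original algebra acts. Theorems A, B and C are deduced in Section \ref{geom}. The idea of finding Jordan structures inside a Lie algebra through its nilpotent elements comes from the work of Kostrikin, Benkart \cite{benkart} and Zelmanov \cite{zel}; see the monograph \cite{fl}. The link between smooth points and atoms is familiar for C$^*$-algebras and JB$^*$-triples.

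\section{Background and definitions}\label{back}

We write $E'$ and $E''$ for the dual and the bidual of a Banach space $E$. Real spaces are complexified with the norm $\|x+iy\|=\max_\theta\|x\cos\theta +y\sin\theta \|$, which preserves the norms of operators.

\subsection{Hermitian operators}

A bounded operator $A$ on a complex Banach space $E$ is \emph{hermitian} if $\e^{itA}$ is an isometry for all real $t$; equivalently, if $\|1+itA\|\le1+o(t)$ as $t\to0$. We use the following facts \cite{bd}. A hermitian operator has real spectrum, and $\|A\|=r(A)$ (Sinclair's theorem). So $A=0$ if $A$ is quasinilpotent, or if $iA$ is also hermitian. Restrictions to closed invariant subspaces and compressions by contractive projections are again hermitian.

If $\psi(\lambda)=\int \e^{it\lambda}d\mu(t)$ for a finite measure $\mu$, put $\psi(A)=\int\e^{itA}d\mu(t)$. Let $\spec_A(x)$ be the spectrum of a vector $x$ for the group $\e^{itA}$, and let $E[\alpha,\beta]$ be the closed subspace of vectors with spectrum in $[\alpha,\beta]$ (see \cite{arv}). This subspace is nonzero if $(\alpha,\beta)$ meets the spectrum of $A$, and the restriction of $A$ to it has spectrum in $[\alpha,\beta]$. The spectrum of $\psi(A)x$ lies in the support of $\psi$, and operators commuting with $A$ do not enlarge spectra. For commuting hermitian operators, $\spec_{A+B}(x)\subset\spec_A(x)+\spec_B(x)$. If $A$ is a derivation of a Banach--Lie algebra, then
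\begin{equation}\label{shift}
\spec_A([x,y])\subset\spec_A(x)+\spec_A(y).
\end{equation}
We also use Bernstein's inequality: an entire function $f$ of exponential type at most $\tau$ satisfies $\|f'(0)\|\le\tau\sup_{t\in\R}\|f(t)\|$.

\subsection{Inner ideals and extremal elements}

Let $\mathfrak l$ be a complex Lie algebra. A subspace $V$ is an \emph{abelian inner ideal} if $[V,V]=0$ and $[V,[V,\mathfrak l]]\subset V$; then $(\ad v)^3=0$ for $v\in V$. An element $c\ne0$ is \emph{extremal} if there is a linear form $\beta_c$ such that
$$
[c,[c,z]]=-2\beta_c(z)\,c\qquad(z\in\mathfrak l).
$$
We quote four algebraic results.

\begin{itemize}
\item[(A1)] (Kostrikin; see \cite{benkart,fl}.) If $(\ad x)^n=0$ with $n\ge4$, then each $u\in(\ad x)^{n-1}\mathfrak l$ satisfies $(\ad u)^{n-1}=0$.
\item[(A2)] (\cite{benkart,fl}.) If $(\ad x)^3=0$, then $\C x+(\ad x)^2\mathfrak l$ is an abelian inner ideal.
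\item[(A3)] (\cite{fl}.) If $V$ is an abelian inner ideal and $y\in\mathfrak l$, then $a\circ b=[[a,y],b]$ makes $V$ a Jordan algebra, hence a power associative algebra. By the Jacobi identity,
$$
U_ca:=2c\circ(c\circ a)-(c\circ c)\circ a=(\ad c)^2(\ad y)^2a .
$$
\item[(A4)] (\cite{csuw}, which relies on \cite{zk}.) A Lie algebra generated by extremal elements has an invariant symmetric bilinear form $B$ with $B(c,\cdot)=\beta_c$ for every extremal $c$. If finitely many extremal elements generate it, it is finite dimensional.
\end{itemize}

\subsection{Metric algebras}

\begin{defi}
A \emph{metric algebra} is a complex Banach--Lie algebra $\g$ with two commuting isometric involutions: an automorphism $\sigma$, and a conjugate linear map $x\mapsto x^*$ with $[x,y]^*=[y^*,x^*]$. The eigenspaces $\g_0$ and $\g_1$ of $\sigma$ for $1$ and $-1$ consist of the \emph{even} and the \emph{odd} elements, which are called \emph{homogeneous}. We require that $\ad h$ be hermitian for every even $h=h^*$. The algebra is \emph{reduced} if, for some constant $C$,
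\begin{itemize}
\item[\rm(R1)] $\|z\|\le C\|\ad z\|$ for even $z$, and $\|z\|\le C\|\ad z|_{\g_1}\|$ for odd $z$;
\item[\rm(R2)] either $\g_1=0$, or $[\g_1,\g_1]$ spans a dense subspace of $\g_0$.
\end{itemize}
\end{defi}

If $A=\ad h$ with $h$ even and self-adjoint, then $\spec_A(x^*)=-\spec_A(x)$. Nothing is assumed about $\ad x$ for odd $x$. Sections \ref{limits} to \ref{rep} are devoted to the following result.

\begin{teo}\label{core}
A reduced metric algebra $\g$ has bounded representations $\pi_-$ and $\pi_+$ on Hilbert spaces, with $\pi_-(z)^*=\pi_-(z^*)$ and $\pi_+(z)^*=\pi_+(\sigma z^*)$, such that the following holds for $\pi=\pi_-\oplus\pi_+$.
\begin{enumerate}
\item $\|\pi(h)\|=\|\ad h\|$ for every even self-adjoint $h$.
\item If $x$ is homogeneous and self-adjoint and $z\in\g$, then $\|\pi_\pm(x)\|\le r(\ad x)$ and $\|\pi_\pm([x,z])\|\le\|\pi_\pm(x)\|\,\|\pi_\pm(z)\|$.
\item If $k_1,\dots,k_n$ are even and skew-adjoint and $\e^{\ad k_1}\cdots\e^{\ad k_n}=1$, then $\e^{\pi(k_1)}\cdots\e^{\pi(k_n)}=1$.
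\end{enumerate}
\end{teo}

\section{Nilpotent elements and strong limits}\label{limits}

\subsection{Nilpotent directions are flat}

\begin{lema}\label{nil}
Let $\g$ be a metric algebra and let $x=x^*$ be homogeneous.
\begin{enumerate}
\item If $x$ is odd and $(\ad x)^3=0$, then $\ad[x,y]=0$ for every odd $y$.
\item If $\g$ satisfies {\rm(R1)} and $\ad x$ is nilpotent, then $x=0$.
\end{enumerate}
\end{lema}
\begin{proof}
1. We may assume that $y=y^*$. Consider the Jordan algebra attached to $x$ and $y$ by (A2) and (A3), and let $T$ be the restriction of $\ad[x,y]$ to the closed span of the powers of $x$. Then $T$ is multiplication by $x$, so $T^2$ is the restriction of $\ad[x\circ x,y]$. Both $[x,y]$ and $[x\circ x,y]$ are even and skew-adjoint. Hence $T$ and $T^2$ have imaginary spectrum, so $T$ is quasinilpotent, and $T=0$ because $iT$ is hermitian. Thus $[x,[x,y]]=-Tx=0$. By the Kleinecke--Shirokov theorem $\ad[x,y]$ is quasinilpotent, and therefore zero.

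2. Take a counterexample with $(\ad x)^n=0$ and $n$ minimal. If $n\ge4$, choose a homogeneous self-adjoint $y$ with $u=(\ad x)^{n-1}y\ne0$. One of $u$, $iu$ is self-adjoint, and (A1) contradicts the minimality of $n$. So $n\le3$. If $x$ is even, then $\ad x=0$. If $x$ is odd, then $[x,\g_1]=0$ by the first part and (R1). In both cases $x=0$ by (R1).
\end{proof}

\subsection{A weak compactness lemma}

\begin{lema}\label{op}
Let $\g$ be reduced, and let $h_1,h_2,\dots$ be commuting even self-adjoint elements. Put $A_j=\ad h_j$, and assume that $\|\sum t_jA_j\|\le1$ for all finite sums with $t_j\in[-1,1]$. Then $\|\xi\circ A_j\|\to0$ for every $\xi\in\g'$.
\end{lema}
\begin{proof}
Suppose not. After passing to a subsequence, there are unit vectors $x_j$ with $|\xi(A_jx_j)|$ bounded below. For small $\eta>0$ write $\lambda=\psi_-(\lambda)+\psi_0(\lambda)+\psi_+(\lambda)$ near $[-1,1]$, where $\psi_0(\lambda)=\lambda\chi(\lambda/\eta)$ for a fixed smooth cutoff $\chi$, and $\psi_\pm$ are smooth with compact support in $\pm[\eta,\infty)$. Then $\|\psi_0(A_j)\|=O(\eta)$ uniformly in $j$. Fix $\eta$ so small that this term is negligible. Take homogeneous components of the vectors $\psi_\pm(A_j)x_j$, rescale, pass to a subsequence, and change the sign of the $h_j$ if needed. We obtain a bounded sequence of elements $y_j$, all of the same parity, with
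$$
\xi(y_j)=1,\qquad\spec_{A_j}(y_j)\subset[\eta,1].
$$

Fix an integer $k>4/\eta$. The function $\psi(\lambda)=\max(0,1-2k|\lambda|/\eta)$ is the Fourier transform of a probability measure, so $S_j=\psi(A_j)$ is a contraction. We claim that $S_j\to1$ in the weak topology of the Banach space ${\rm B}(\g)$. Given $m\ge1$ and complex numbers $|\zeta_j|\le1$, average $(\sum\theta_j\zeta_jA_j)^m$ over all choices of $m$-th roots of unity $\theta_j$. This gives $\|\sum\zeta_j^mA_j^m\|\le2^m$, so $A_j^m\to0$ weakly. Hence $\e^{itA_j}\to1$ weakly for each $t$, and the claim follows by dominated convergence.

Now fix $n$. For indices $j_1<\dots<j_n$ put $z_l=\big(\prod_{m\ne l}S_{j_m}\big)y_{j_l}$. Along a free ultrafilter,
$$
\lim_{j_1}\cdots\lim_{j_n}\xi(z_l)=1\qquad(1\le l\le n).
$$
Indeed, the inner limits remove the factors with $m>l$. The limit in $j_l$ produces the bounded functional $S\mapsto\lim_j\xi(Sy_j)$ on ${\rm B}(\g)$, and the outer limits then remove the other factors. So we can choose the indices with ${\rm Re}\,\xi(z_l)\ge\frac12$ for all $l$.

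Write $z^+=z$ and $z^-=z^*$. Take distinct $l_1,\dots,l_k$ and signs $\epsilon_1,\dots,\epsilon_k$, and let $A=\sum_i\epsilon_iA_{j_{l_i}}$. Each $z_{l_i}^{\epsilon_i}$ has $A$-spectrum in $[\eta/2,\infty)$. Since $\|A\|\le1$ and $k\eta/2>2$, relation (\ref{shift}) gives
$$
\ad z_{l_1}^{\epsilon_1}\cdots\ad z_{l_k}^{\epsilon_k}=0 .
$$
Let $w_n=\frac1n\sum_lz_l$. When we expand a product of $k$ factors $\ad w_n^{\pm}$, only the terms with a repeated index survive, so its norm is $O(1/n)$. An ultrapower of $\g$ is a metric algebra satisfying (R1). In it, $(w_n)$ defines a homogeneous element $w$ such that $w+w^*$ and $i(w-w^*)$ are $\ad$-nilpotent. By Lemma \ref{nil}, $w=0$. This contradicts ${\rm Re}\,\xi(w_n)\ge\frac12$.
\end{proof}

\subsection{The algebra of strong limits}

Call a bounded sequence $(z_n)$ in $\g$ \emph{admissible} if it has a weak$^*$ limit $z\in\g''$ and $\xi\circ\ad z_n$ converges in norm for every $\xi\in\g'$. Let $\LL\subset\g''$ be the space of these limits $z$. The limit of $\xi\circ\ad z_n$ is the functional $x\mapsto-z(\xi\circ\ad x)$, so it depends only on $z$. This defines an operator on $\g'$ of norm $O(\|z\|)$, whose transpose on $\g''$ we denote by $\ad z$.

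Multiplication of operators is strongly continuous on bounded sets. Hence, if $(z_n)$ and $(w_n)$ are admissible with limits $z$ and $w$, the sequences $[z_n,w_n]$ and $\e^{\ad z_n}w_n$ are admissible, with limits $[z,w]:=(\ad z)w$ and $\e^{\ad z}w$. So $\LL$ is a normed Lie algebra containing $\g$, it acts on $\g''$ through $\ad$, and Lie identities pass to the limit. The maps $\e^{\ad z}$, $z\in\LL$, generate a group $\Gamma$ of automorphisms of $\LL$.

The involutions $\sigma$ and $*$ extend to $\LL$. An even self-adjoint $h\in\LL$ is the limit of an admissible sequence of such elements, so $\ad h$ is hermitian on $\g''$. Thus the norm closure of $\LL$ is a metric algebra.

If $V$ is an abelian inner ideal of $\g$, the limits of admissible sequences in $V$ form an abelian inner ideal $\widetilde V$ of $\LL$, and $(\ad w)^3=0$ on $\g''$ for $w\in\widetilde V$.

\section{Existence of extremal elements}\label{atom}

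\begin{prop}\label{extremal}
Let $\g$ be separable and reduced, and let $V\ne0$ be a closed $\sigma$-invariant abelian inner ideal. Then $\widetilde V$ contains an extremal element $c$ of $\LL$ such that $\beta_c(\gamma c)\ne0$ for some $\gamma\in\Gamma$.
\end{prop}

The proof occupies this section. Choose a parity $d$ with $V_d=V\cap\g_d\ne0$. The function
$$
\mu(v)=\|\ad[v,v^*]\|
$$
is locally Lipschitz on the separable real Banach space $V_d$, so it is G\^ateaux differentiable on a dense set \cite[Theorem 6.42]{bl}. Fix a point $v\ne0$ where this happens.

Put $v^\dagger=\epsilon v^*$ and $a=[v,v^\dagger]$, with $\epsilon=\pm1$. Let $T$ be the restriction of the hermitian operator $\frac12\ad a$ to the smallest closed invariant subspace containing $v$; this subspace lies in $V$. Let $\rho=\|T\|$, and choose $\epsilon$ so that $\rho$ is in the spectrum of $T$.

\subsection{A functional calculus}

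Let $e_0,h_0,f_0$ be the standard basis of $\mathfrak{sl}_2(\C)$. The subalgebra of $\mathfrak{sl}_2(\C[t])$ generated by $X=te_0$ and $Y=tf_0$ is the positive part of the affine algebra $A_1^{(1)}$. By the Gabber--Kac theorem \cite[Theorem 9.11]{kac} it is presented by the relations $(\ad X)^3Y=(\ad Y)^3X=0$. So there is a homomorphism from it to $\g$ with $X\mapsto v$ and $Y\mapsto v^\dagger$. For polynomials $p,q$ in $s=t^2$ with $p(0)=0$, let $\sE(q)$, $\sF(q)$, $\sH(p)$ be the images of $tq\,e_0$, $tq\,f_0$, $p\,h_0$. Each of the three maps has commutative range, and
\begin{equation}\label{rel}
[\sH(p),\sE(q)]=2\sE(pq),\quad[\sH(p),\sF(q)]=-2\sF(pq),\quad[\sE(q),\sF(q')]=\sH(sqq').
\end{equation}
Moreover $\sH(s)=a$, $\sE(q)=q(T)v\in V$, $\sF(q)=\epsilon\,\sE(\bar q)^*$ and $\sH(p)^*=\sH(\bar p)$.

\begin{lema}\label{calc}
For real $p$ we have $2|p(\rho)|\le\|\ad\sH(p)\|\le6\max_{[-\rho,\rho]}|p|$.
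\end{lema}
\begin{proof}
The first inequality holds because $\ad\sH(p)$ restricts to $2p(T)$. For the second, extend $\sE,\sF,\sH$ by continuity to power series that converge absolutely for $|s|\le\rho+1$. For $u=1+xy$ near $1$ there is the matrix identity
$$
\exp(xe_0)\exp(yf_0)=\exp(yu^{-1}f_0)\exp((\ln u)h_0)\exp(xu^{-1}e_0).
$$
Take $y=\delta t$ with $\delta>0$ small, and $u=\e^{\zeta p}$ with $\zeta\in\C$ small. Continuous homomorphisms of Banach--Lie algebras respect the Baker--Campbell--Hausdorff series, hence
$$
\e^{\zeta\ad\sH(p)}=\e^{-\ad\sF(\delta\e^{-\zeta p})}\;\e^{\ad\sE\left(\frac{\e^{\zeta p}-1}{\delta s}\right)}\;\e^{\ad\sF(\delta)}\;\e^{-\ad\sE\left(\frac{1-\e^{-\zeta p}}{\delta s}\right)} .
$$
Both sides are entire in $\zeta$, so this holds for all $\zeta$. On the right, three exponents depend on $\zeta$, and each has exponential type at most $r(p(T))\le\max_{[-\rho,\rho]}|p|$. They have cube zero, so their exponentials have at most twice that type. The left side has type $r(\ad\sH(p))=\|\ad\sH(p)\|$.
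\end{proof}

If $\rho=0$, then $\ad a=0$, so $v+v^*$ and $i(v-v^*)$ are $\ad$-nilpotent, against Lemma \ref{nil}. Since $\mu$ is homogeneous, we may therefore rescale $v$ and assume that $\rho=1$.

Let $\Omega=[-1,1]\setminus\{0\}$. By (R1) and Lemma \ref{calc}, $\sH$ extends to a bounded map $C_0(\Omega)\to\g_0$. For $\xi\in\g'$ consider the operator $p\mapsto\xi\circ\ad\sH(p)$ from $C_0(\Omega)$ to $\g'$. By Lemma \ref{op}, it maps bounded sequences with disjoint supports to null sequences. By Grothendieck's theorems (\cite{groth}, \cite[Section VI.2]{du}), such an operator is weakly compact, and it maps bounded pointwise convergent sequences to norm convergent ones.

So if $p$ is the pointwise limit of a bounded sequence $p_n\in C_0(\Omega)$, the sequence $\sH(p_n)$ is admissible. Its limit $\sH(p)\in\LL$ is the value at $p$ of the bitranspose of $\sH$, and has norm $O(\sup|p|)$. Put $\sE(p)=\frac12[\sH(p),v]\in\widetilde V$ and $\sF(p)=-\frac12[\sH(p),v^\dagger]$. The relations (\ref{rel}) remain valid for these functions.

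In particular, for an interval $I\subset\Omega$ at positive distance from $0$, the elements
$$
e_I=\sE(1_I),\qquad h_I=\sH(1_I),\qquad f_I=\sF(1_I/s)
$$
satisfy the relations of $\mathfrak{sl}_2$, and the triples of disjoint intervals commute. Let $(e,h,f)$ be the triple of $I=\{1\}$. By Lemma \ref{calc} and the Hahn--Banach theorem there is $\xi\in\g'$ with $\xi(\sH(p))=p(1)$ for $p\in C_0(\Omega)$. Hence $h\ne0$, and $e\ne0$.

The operator $\ad h$ on $\g''$ is diagonalizable with eigenvalues in $\{0,\pm1,\pm2\}$. Let $N$ be its eigenspace for $2$, and $P$ the spectral projection onto $N$. This projection is weak$^*$ continuous, being a polynomial in $\ad h$. It is contractive, being the mean of $\e^{it(\ad h-2)}$ over a period.

\begin{lema}\label{top}
We have $\mu(v)=2$, and $\ad a=2$ on $N$.
\end{lema}
\begin{proof}
Approximate $s$ uniformly by step functions $\sum c_j1_{I_j}$, with disjoint intervals as above, $c_j\in[-1,1]$, $I_1=\{1\}$ and $c_1=1$. Since the $e_{I_j}$ act nilpotently, $\g''$ is a sum of finite dimensional modules for the commuting triples. The element $\sum e_{I_j}$ lies in $\widetilde V$, so it acts with cube zero. Therefore the joint eigenvalues $(n_j)$ of the operators $\ad h_{I_j}$ satisfy $\sum|n_j|\le2$. The hermitian operator $\sum c_j\ad h_{I_j}$ thus has norm at most $2$, and it equals $2$ on $N\neq0$. Now pass to the limit.
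\end{proof}

\subsection{The atom at a smooth point}

Let $J=N\cap\LL$. By the representation theory of $\mathfrak{sl}_2$, $J=(\ad e)^2\LL\subset\widetilde V$.

\begin{lema}\label{line}
The elements of $J$ of parity $d$ are the multiples of $e$.
\end{lema}
\begin{proof}
Let $w\in V_d$, put $b=[w,v^\dagger]+[v,w^\dagger]$, and let $\lambda$ be the derivative of $\mu$ at $v$ in the direction $w$. The operator $A=P\ad b|_N-\lambda$ is hermitian. Compress $\ad[v+tw,(v+tw)^\dagger]$ to $N$ and use Lemma \ref{top}. For real $t$ of either sign this gives
$$
\|2+t\lambda+tA\|\le\mu(v+tw)+O(t^2)=2+t\lambda+o(t).
$$
Hence $iA$ is also hermitian, and $A=0$. Applying this to $w$ and to $iw$, we find that $P\ad[w,v^\dagger]|_N$ is a scalar. By weak$^*$ continuity, the same holds for every $w\in\widetilde V$ of parity $d$.

Now let $w\in J$ have parity $d$. Since $[h,v^\dagger]=-2f$, the element $v^\dagger-f$ commutes with $h$. Thus $[w,v^\dagger-f]$ lies in $N$, and so it annihilates $N$. Therefore
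$$
2w=[[w,f],e]=P[[w,v^\dagger],e]\in\C e.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{extremal}]
Apply (A3) to the abelian inner ideal $J$, with $y=f/2$. We get a Jordan algebra with unit $e$. By Lemma \ref{line}, $J=\C e\oplus J_1$, where $J_1$ is the part of the other parity, and $J_1\circ J_1\subset\C e$. For $c\in J$, the operator $(\ad c)^2$ vanishes on all the eigenspaces of $\ad h$ in $\LL$ except the one for $-2$, which is $(\ad f)^2J$. Hence
\begin{equation}\label{UJ}
(\ad c)^2\LL=U_cJ .
\end{equation}

If $J_1=0$, put $c=e$. If $J_1\circ J_1\ne0$, choose $w\in J_1$ with $w\circ w=e$ and put $c=\frac12(e+w)$; then $U_ce=U_cw=c$, and $U_cw'=0$ when $w'\in J_1$ and $w\circ w'=0$. In both cases $c$ is an idempotent with $U_cJ=\C c$, so it is extremal by (\ref{UJ}). The Weyl element $\gamma=\e^{\ad e}\e^{-\ad f}\e^{\ad e}$ satisfies $\gamma c=\frac12(\ad f)^2c$. So $(\ad c)^2\gamma c=2U_cc=2c$, that is, $\beta_c(\gamma c)=-1$.

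It remains to exclude that $J_1\circ J_1=0$ while $J_1$ contains some $w\ne0$. In that case $W=\ad w$ has square zero on $\LL$, by (\ref{UJ}). Let $Z=\ad w^*$. From $[W,[W,Z]]=0$ we get $WZW=0$, and then $[W,Z]^3=0$. As $[W,Z]$ is hermitian, it vanishes. So $x=w+w^*$ and $x=i(w-w^*)$ satisfy $(\ad x)^3=0$. If these elements are even, they are central. If they are odd, Lemma \ref{nil}, applied to the closure of $\LL$, shows that they commute with $[\g_1,\g_1]$. They then commute with $\g_0$ by (R2), and hence with $h$. Either way $2w=[h,w]=0$, a contradiction.
\end{proof}

\section{Construction of the Hilbert space}\label{rep}

Let $\g$ and $c$ be as in Proposition \ref{extremal}. Let $\EE$ be the union of the $\Gamma$-orbits of $c$, $\sigma c$, $c^*$ and $\sigma c^*$. This set consists of extremal elements of $\LL$, and it is invariant under $\Gamma$, $\sigma$ and $*$. For $y\in\EE$ the form $\beta_y$ is bounded on $\LL$, and $\beta_{\gamma y}\circ\gamma=\beta_y$ for $\gamma\in\Gamma$. If $y,u\in\EE$, put $u_\pm=\e^{\pm\ad y}u\in\EE$. Since $(\ad y)^3=0$,
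\begin{equation}\label{pm}
[y,u]=\tfrac12(u_+-u_-),\qquad\beta_u([z,y])=\tfrac12\big(\beta_{u_+}(z)-\beta_{u_-}(z)\big)\quad(z\in\LL).
\end{equation}
So the linear span $\mathfrak I$ of $\EE$ is a Lie algebra. Let $B$ be the form on $\mathfrak I$ given by (A4). It is invariant under $\Gamma$ and $\sigma$, and $B(y^*,u^*)=\overline{B(y,u)}$.

\subsection{Positivity}

\begin{prop}\label{pos}
For one of the two choices $y^\natural=y^*$ or $y^\natural=\sigma y^*$, the hermitian form $\langle y,u\rangle=B(y,u^\natural)$ is positive semidefinite on $\mathfrak I$.
\end{prop}
\begin{proof}
Join $y,u\in\Gamma c$ by an edge if $B(y,u)\ne0$. By Proposition \ref{extremal}, every vertex $y$ has a neighbour $u$, and $u$ is also a neighbour of all the vertices close to $y$ in norm. Since $\Gamma c$ is path connected, the graph is connected. Hence $\mathfrak I$ is the directed union of the subalgebras $\s$ generated by $F\cup\sigma F\cup F^*\cup\sigma F^*$, where $F\subset\Gamma c$ is a finite connected set with at least one edge. It suffices to prove the assertion for each $\s$, since one of the two choices then works for a cofinal family.

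By (A4) and (\ref{pm}), $\s$ is finite dimensional and spanned by $\EE\cap\s$. Let $\bar\s$ be its quotient by the radical of $B|_\s$. Let $\mathfrak a$ be an ideal of $\bar\s$, and let $y\in\bar\s$ be the class of an element of $\EE$. If $B(y,z)\ne0$ for some $z\in\mathfrak a$, then $y$ is a nonzero multiple of $[y,[y,z]]$, so $y\in\mathfrak a$ and $\mathfrak a$ is not abelian. Two things follow. First, $\bar\s$ has no nonzero abelian ideal, so it is semisimple. Second, each nonzero such $y$ lies in a simple ideal. Distinct simple ideals are $B$-orthogonal, so the image of $F$ lies in just one of them. Hence $\sigma$ and $*$ generate a group that permutes the simple ideals transitively.

On each simple ideal, $B$ is a multiple of the Killing form $\mathcal K$. The multiple is positive: complete an element $y$ as above to an $\mathfrak{sl}_2$-triple $(y,m,u)$; then $B(y,u)=1$ and $\mathcal K(y,u)=\frac12\mathcal K(m,m)>0$.

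Consider the real form $\mathfrak r=\{y\in\bar\s:\sigma y^*=-y\}=\mathfrak r_0\oplus\mathfrak r_1$. The elements of its even part $\mathfrak r_0$ lift to even skew-adjoint elements of $\s$, so they act with imaginary eigenvalues. Choose a $\sigma$-invariant Cartan decomposition $\mathfrak r=\mathfrak c\oplus\mathfrak q$. Nonzero elements of $\mathfrak q$ act with a nonzero real eigenvalue, hence $\mathfrak q\subset\mathfrak r_1$. The ideal $\mathfrak q+[\mathfrak q,\mathfrak q]$ is $\sigma$-invariant, so it is $0$ or $\mathfrak r$. In the first case $\mathfrak r$ is compact, and $\mathcal K(y,\sigma y^*)$ is positive definite on $\bar\s$. In the second case $\mathfrak r_0\oplus i\mathfrak r_1$ is compact, and $\mathcal K(y,y^*)$ is positive definite. The same then holds for $B$.
\end{proof}

\subsection{The representation}

Let $\HH$ be the Hilbert space obtained from $(\mathfrak I,\langle\cdot,\cdot\rangle)$ by separation and completion, and write $\|\cdot\|_2$ for its norm. Note that $\|c\|_2\ne0$, because $B(c,\gamma c)\ne0$.

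\begin{prop}\label{one}
There is a bounded representation $\pi:\g\to{\rm B}(\HH)$ with $\pi(z^\natural)=\pi(z)^*$ such that, for $x=x^\natural$ and $z$ in $\g$,
$$
\e^{\zeta\pi(x)}y=\e^{\zeta\ad x}y\quad(y\in\mathfrak I,\ \zeta\in\C),\qquad\|\pi(x)\|\le r(\ad x),\qquad\|\pi([x,z])\|\le\|\pi(x)\|\,\|\pi(z)\| .
$$
\end{prop}
\begin{proof}
For real $t$, the automorphisms $\e^{it\ad x}$ preserve $B$ and commute with $\natural$, so they define a unitary group on $\HH$. For $y,u\in\EE$, the function
\begin{equation}\label{coef}
\zeta\mapsto\langle\e^{\zeta\ad x}y,u\rangle=\beta_{u^\natural}(\e^{\zeta\ad x}y)
\end{equation}
is entire, of exponential type at most $r(\ad x)$. So the group is continuous, and the spectral measures of a total set of vectors are supported in $[-r(\ad x),r(\ad x)]$. Its self-adjoint generator $\pi(x)$ therefore has norm at most $r(\ad x)$, and the first formula follows by analytic continuation. Differentiating (\ref{coef}) gives
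\begin{equation}\label{form}
\langle\pi(x)y,u\rangle=\beta_{u^\natural}([x,y]).
\end{equation}
So $\pi$ extends to a bounded complex linear map on $\g$, given by the same formula. The invariance of the forms $\beta_u$ gives $\e^{it\pi(x)}\pi(z)\e^{-it\pi(x)}=\pi(\e^{it\ad x}z)$. Hence $\pi$ is a homomorphism.

For the last inequality, let $u\in\EE$ and $D=\ad u$. Since $D^3=0$, the Leibniz rule gives $D^2[z,[z,u]]=-[Dz,D^2z]=4\beta_u(z)^2u$. Thus $2\beta_u(z)^2=-\beta_u((\ad z)^2u)$. Differentiating $\langle\e^{\zeta\ad x}\e^{\zeta'\ad x'}u,u^\natural\rangle$ in $\zeta$ and $\zeta'$, and extending bilinearly in $x$ and $x'$, we see that $\beta_u((\ad z)^2u)=\langle\pi(z)^2u,u^\natural\rangle$. Therefore
\begin{equation}\label{rankone}
|\beta_u(z)|\le\|\pi(z)\|\,\|u\|_2\qquad(u\in\EE,\ z\in\g).
\end{equation}
Now fix $y,y'\in\mathfrak I$ and let $g(\zeta)=\langle\pi(\e^{i\zeta\ad x}z)y,y'\rangle$. By (\ref{form}) and (\ref{pm}), $g$ is a finite linear combination of functions $\beta_{u(\zeta)}(z)$, where $u(\zeta)=\e^{-i\zeta\ad x}u$ and $u\in\EE$. By (\ref{rankone}), it has exponential type at most $\|\pi(x)\|$. On the real axis it is bounded by $\|\pi(z)\|\,\|y\|_2\|y'\|_2$. Bernstein's inequality for $g'(0)$ completes the proof.
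\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Assume first that $\g$ is separable. Let $h$ be even and self-adjoint with $\|\ad h\|=1$, and let $0<\varepsilon<\frac13$. The spectrum of $\ad h$ is symmetric, so it contains $1$, and there is a homogeneous $b\ne0$ in $\g[1-\varepsilon,1]$. By (\ref{shift}), $(\ad b)^3=0$, and the closure $V$ of $\C b+(\ad b)^2\g$ lies in $\g[1-2\varepsilon,1]$. By (A2) we can apply Proposition \ref{extremal} to $V$. We obtain $c\in\widetilde V$, and a representation $\pi$ as in Proposition \ref{one}.

On $\g[1-2\varepsilon,1]$ the operator $\ad h-1$ has norm at most $2\varepsilon$, so $\|(\ad h-1)^nc\|=O((2\varepsilon)^n)$. By (\ref{coef}), $\langle(\pi(h)-1)^nc,c\rangle=O((2\varepsilon)^n)$. Since $\|c\|_2\ne0$, it follows that $\|\pi(h)\|\ge1-2\varepsilon$.

Let $h$ and $\varepsilon$ vary. Let $\pi_-$ be the direct sum of the resulting representations for which $\natural=*$, and $\pi_+$ the sum of the others. If $x$ is homogeneous and self-adjoint, then $x$ or $ix$ is fixed by $\natural$. So assertions 1, 2 and 3 follow from Proposition \ref{one} and the estimate above.

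In general, every countable subset of $\g$ lies in a separable closed subalgebra that is invariant under $\sigma$ and $*$ and is reduced with constant $2C$. To build it, adjoin countably many times the vectors needed to witness (R1) and (R2) on a countable dense set. These subalgebras form a directed set. Take the ultraproducts of their representations $\pi_\pm$ along an ultrafilter containing all the tails. The three assertions are preserved, because $\|\ad h\|$ is the limit of the norms of its restrictions.
\end{proof}

\section{Symmetric spaces and groups}\label{geom}

\subsection{A self-polar norm}

Let $\p$ be a metric Lie triple system. Put $[x,y]=-R(x,y)\in{\rm B}(\p)$, and let $\kk$ be the closed span of these operators, with the operator norm. It is a Lie algebra of derivations of $\p$. By the Lie product formula, $\e^k$ is an isometry for each $k\in\kk$. The algebra $\kk\oplus\p$ need not satisfy (R1), as the Hilbert--Schmidt cone shows, so we change the norm of $\p$.

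\begin{lema}\label{polar}
There is a continuous seminorm $\nu$ on $\p$, invariant under all $\e^k$, such that
$$
\|[x,y]\|\le\nu(x)\nu(y),\qquad\nu(x)=\sup\{\|[x,y]\|:\nu(y)\le1\}.
$$
\end{lema}
\begin{proof}
Consider the continuous invariant seminorms that satisfy the inequality. A multiple of the norm is one of them, and so is the pointwise infimum of any chain. Let $\nu$ be a minimal one, and let $\nu'\le\nu$ be the seminorm given by the supremum. Put $\nu''=(\frac12(\nu^2+\nu'^2))^{\frac12}$. By the Cauchy--Schwarz inequality,
$$
\nu''(x)\nu''(y)\ge\tfrac12\big(\nu(x)\nu'(y)+\nu'(x)\nu(y)\big)\ge\|[x,y]\| .
$$
Minimality gives $\nu''=\nu$, that is, $\nu'=\nu$.
\end{proof}

The kernel of $\nu$ is $\p_0$. Let $\hat\p$ be the completion of $\p/\p_0$. Bernstein's inequality for $t\mapsto\e^{tk}x$ gives $\nu(kx)\le\|k\|\nu(x)$, so $\kk$ acts on $\hat\p$. This action preserves the norm of $\kk$. Indeed, the Jacobi identity gives
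$$
\|[[x,y],z]\|\le\big(\nu(x)\|y\|+\nu(y)\|x\|\big)\nu(z),
$$
so a finite sum $k$ of brackets is bounded from $\hat\p$ to $\p$. It then has the same spectral radius on both spaces, and by Sinclair's theorem the same norm. Such sums are dense in $\kk$.

Let $\g$ be the complexification of $\kk\oplus\hat\p$ with the sum norm, where $\kk$ is even and skew-adjoint and $\hat\p$ is odd and self-adjoint. We have shown that $\g$ is a reduced metric algebra.

\begin{proof}[Proof of Theorem B]
Let $\pi$ be given by Theorem \ref{core}, and compose it with $\p\to\hat\p$. There is a constant $C'$ with $\|z\|\le C'\|\pi(z)\|$ for all homogeneous $z\in\g$. For even $z$ this follows from assertion 1 of that theorem. For odd $z$, apply the even case to the brackets $[z,y]$ in (R1). In particular the kernel of $\pi$ in $\p$ is $\p_0$.

Let $x\in\p$. By assertion 2, $\|(\ad x)^nz\|\le C'\|\pi(x)\|^n\|\pi(z)\|$ for homogeneous $z$. Together with the other inequality in that assertion, this gives $\|\pi(x)\|=r(\ad x)$. Now $\ad x$ exchanges $\g_0$ and $\g_1$, so $r(\ad x)^2$ is the spectral radius of $J_x$ on $\hat\p$. This equals its spectral radius on $\p$, because $\|J_xy\|\le\nu(x)\|x\|\,\nu(y)$. Hence $\|\pi(x)\|=\kappa(x)$.

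Assume now that the curvature is seminegative. By Neeb's criterion \cite[Theorem 2.2 and Proposition 3.15]{neeb}, $-J_x$ is dissipative, that is, $\|\e^{-tJ_x}\|\le1$ for $t\ge0$. The operator $D=\ad(i\pi_+(x))$ on ${\rm B}(\HH_+)$ is hermitian, and $\pi_+J_x=-D^2\pi_+$. Hence, for $y\in\p$,
$$
D\pi_+(y)=D\e^{-tD^2}\pi_+(\e^{-tJ_x}y).
$$
Since $\|D\e^{-tD^2}\|=O(t^{-\frac12})$, we get $\pi_+([x,y])=0$. So $\pi_+$ vanishes on $\kk$, and Theorem \ref{core} remains true with $\pi_+$ replaced by $0$. The argument above then applies to $\pi_-$ alone.
\end{proof}

\subsection{The embedding in the positive cone}

\begin{proof}[Proof of Theorem A]
By the Cartan--Hadamard theorem of \cite{neeb} (see also \cite{conde}), $\Exp:\p\to M$ is an analytic diffeomorphism, and ${\rm dist}(p,\Exp_pv)=\|v\|$. Take $\pi$ from Theorem B with $\HH_+=0$, and put
$$
\iota(\Exp x)=\e^{2\pi(x)},\qquad\mathfrak m=\pi(\p).
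$$
Assertion 3 holds because the exponential is injective on self-adjoint operators. For small $x,y$ we have $s_{\Exp x}\Exp y=\Exp z$, where $\exp 2z=\exp 2x\,\exp(-2y)\exp 2x$ in $G$. The symmetric Baker--Campbell--Hausdorff formula expresses $z$ as a series of iterated triple products, and $\pi$ preserves these. So the identity in assertion 1 holds near the base point, and by analyticity it holds everywhere.

Consequently $\iota$ intertwines the transvection $s_{\Exp(x/2)}s_{\Exp0}$ with the map $A\mapsto\e^{\pi(x)}A\e^{\pi(x)}$, which preserves the geodesics and the Thompson metric of $GL(\HH)^+$. These transvections take the base point to any point of $M$. It is therefore enough to check the rest of 1, and 2, for geodesics through the base point. There they follow from the definition of $\iota$ and from $\|\pi(x)\|=\kappa(x)$.

Finally, $\|R(x,y)\|\le\|\pi([x,y])\|\le\kappa(x)\kappa(y)$ by Theorem \ref{core}. Under the hypothesis of 4, $\kappa$ is thus equivalent to the norm of $\p$. Then $\mathfrak m$ is closed, and $\iota$ is bi-Lipschitz by 2.
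\end{proof}

\subsection{Groups with a bi-invariant metric}

\begin{proof}[Proof of Theorem C]
Let $\kk$ be the closure of $\ad\uu$ in ${\rm B}(\uu)$, and let $k=\ad x$. Bernstein's inequality for $t\mapsto\ad(\e^{tk}y)$ shows that $\ad k$ has norm at most $\|k\|$ on $\kk$. The identity $k^{n+1}y=-((\ad k)^n\ad y)x$ and Sinclair's theorem give the opposite inequality. So the complexification of $\kk$ is a reduced metric algebra with no odd part. If $\pi$ is given by Theorem \ref{core}, then $x\mapsto\pi(\ad x)$ is the required representation.

Let $G$ be a connected Banach--Lie group with a bi-invariant metric. It has arbitrarily small conjugation invariant neighbourhoods of $1$. In the exponential chart this says that $\Ad(G)$ is bounded, so its Lie algebra $\uu$ has an equivalent invariant norm. By assertion 3 of Theorem \ref{core}, the formula
$$
U(\exp x_1\cdots\exp x_n)=\e^{\pi(\ad x_1)}\cdots\e^{\pi(\ad x_n)}
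$$
defines a unitary representation of $G$, which is norm continuous and trivial on the center. Conversely, let $U(g)=1$. Since $U(g)\pi(\ad x)U(g)^{-1}=\pi(\ad(\Ad_gx))$, the element $\Ad_gx-x$ is central for each $x\in\uu$. Then $\Ad_g^nx=x+n(\Ad_gx-x)$, and boundedness forces $\Ad_g=1$. So $g$ is central.
\end{proof}

\begin{rem}\label{center}
The kernels in these theorems are unavoidable. Let $\ell$ be an infinite dimensional Hilbert space, and consider the example of Douady and Lazard \cite{dl},
$$
\uu=\big(\uu(\ell)\oplus\uu(\ell)\big)/\R(i,i\sqrt2),
$$
with the quotient norm, which is invariant. The group $U(\ell)\times U(\ell)$ is simply connected by Kuiper's theorem, so any bounded representation of $\uu$ integrates to it. The images of $(i,0)$ and $(0,i)$ then have spectrum in $i\mathbb Z$. One is $-\sqrt2$ times the other, so both vanish. Morphisms of Lie triple systems integrate in the same way \cite{klotz}. Hence no bounded representation of the triple system $i\uu$ is injective, although it is the tangent space of a space of seminegative curvature, namely a quotient of $GL(\ell)^+\times GL(\ell)^+$ by a flat line.
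\end{rem}

\end{document}
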